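\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{On Causal Completely Positive Evolutions which Conserve Energy.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Form-generators, completely positive maps, local quantum physics, information loss.}

\begin{abstract}
The causal completely positive (CP) evolutions of a relativistic quantum field with a stationary vacuum are studied by dilating their form-generators. It is shown that such an evolution is translation covariant and that its noise carries positive energy. The causal channels conserving the mean energy are found to be exactly the mixtures of causal isometries, and the corresponding form of the Lindblad operators is derived. It is proved that a causal, energy conserving evolution which does not correlate distant experiments takes pure states to pure states. This establishes the assertion of Banks, Susskind and Peskin, for exact conservation, in every Haag--Kastler theory with a pure vacuum, in any dimension and with no assumption of Markovianity or Lorentz invariance.
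\end{abstract}
\maketitle

\section{Causal Form-Generators and their Covariance.}

The evaporation of black holes \cite{Haw} suggests that quantum fields might evolve by CP maps which take pure states to mixed ones. Banks, Susskind and Peskin \cite{BSP} argued that any such law violates either locality or the conservation of energy and momentum. Their argument treats a special form of the Lindblad equation and is not a complete proof, and its conclusion has remained in dispute. Srednicki \cite{Sre} and Liu \cite{Liu} observed that the mean energy can be conserved by Lindblad operators which do not commute with the Hamiltonian. Unruh and Wald \cite{UW,UW2} contested the conclusion with non-Markovian models, and Oppenheim and Reznik \cite{OR} with Markovian models which are causal but create correlations at a distance. The known obstructions need further hypotheses, such as Lorentz covariance of a Markovian equation \cite{Sre,Dio}, or a stochastic evolution composed of local operators \cite{Myr}.

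We settle the question, for exact conservation, without these hypotheses. The idea is taken from Belavkin \cite{Bel}: a conditionally CP form-generator has a positive dissipator, and its structure can be read from the dilation of this dissipator. We show that causality puts two further structures on the dilation space. The first is a positive energy representation of the translations. The second is a representation of the input observables, local with respect to the output observables, which forces a noise of zero energy to be classical.

Let $U(x)=e^{ix\cdot P}$ be a strongly continuous unitary representation of the translations of Minkowski space $\mathbb{R}^{1+d}$, $d\geq 1$, on a separable Hilbert space $\hh$. We suppose that it has its spectrum in the closed forward cone and an invariant unit vector $\Omega$. We write $H=e_0\cdot P$ for the energy, $\omega$ for the vacuum state, and $X_x=U(x)XU(x)^\dagger$. The observables form an increasing family of von Neumann algebras $\A(O)$, indexed by the bounded open regions \cite{Haag}. They satisfy $\A(O)_x=\A(O+x)$, commute for spacelike separated regions, and have an irreducible union.

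Two standard consequences will be used. Let $x\to\infty$ mean the limit along a fixed spatial line. For local $A$ the weak limit points of $A_x$ commute with all local operators, so that
\begin{equation}
U(x)\to|\Omega\rangle\langle\Omega|\quad\text{weakly as }x\to\infty .\label{mix}
\end{equation}
In particular $\ker H=\mathbb{C}\Omega$. The second is the Reeh--Schlieder principle: if a matrix element of a representation with spectrum in the forward cone vanishes on an open set of $x$, it vanishes identically. Thus $\Omega$ is cyclic, and by locality separating, for the algebra generated by the observables in any wedge.

Let $\D=\bigcap_m\mathrm{Dom}\,H^m$, with the norms $\|\psi\|_m=\|(I+H)^m\psi\|$. Denote by $\A_\infty(O)$ the $*$-algebra of those $B\in\A(O)$ for which $t\mapsto B_{te_0}$ is smooth in norm, and by $\A_\infty$ the union of these algebras. It acts continuously on $\D$. For real $h\in C_c^\infty(-1,1)$ and local $B$ put
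\[
U[h]=\int h(t)U(te_0)\dd t,\qquad B[h]=\int h(t)B_{te_0}\dd t .
\]
Then $U[h]:\hh\to\D$ is continuous, $B[h]\in\A_\infty$ and $B[h]\Omega=U[h]B\Omega$. Letting $h$ tend to the $\delta$-function, one sees that $\A_\infty$ is irreducible, and that the vectors $B[h]\Omega$, with $B$ localized in any fixed wedge, are total in $\D$.

By a \emph{form-generator} \cite{Bel,Hol} we mean a linear map $\lambda$ from $\B(\hh)$ to the sesquilinear forms on $\D$ with $\lambda(I)=0$ and $\lambda(X^\dagger)=\lambda(X)^\dagger$, whose matrix elements are normal in $X$ and satisfy, for some $m$,
\begin{equation}
|\langle\chi|\lambda(X)\psi\rangle|\leq\mathrm{const}\,\|X\|\,\|\chi\|_m\|\psi\|_m ,\label{bound}
\end{equation}
and which is conditionally CP:
\begin{equation}
\sum_kX_k\psi_k=0\ \Longrightarrow\ \sum_{k,l}\langle\psi_k|\lambda(X_k^\dagger X_l)\psi_l\rangle\geq 0 .\label{ccp}
\end{equation}
This covers two cases at once. One is the right side of a Lindblad equation with coefficients bounded by a power of the energy; the equation need not be solved. The other is $\lambda=T-\mathrm{id}$, where $T$ is any \emph{channel}, that is, a normal unital CP map of $\B(\hh)$. It describes an evolution over a finite time, Markovian or not, and satisfies \eqref{bound} with $m=0$. The vacuum is \emph{stationary} if $\langle\Omega|\lambda(X)\Omega\rangle=0$ for all $X$.

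Let $O_r(y)$ be the open double cone with centre $y$ and radius $r$, and fix $R\geq0$. We say that $A$ is \emph{far from} $B$ if, for some $y$ and $r$, we have $B\in\A_\infty(O_r(y))$ and $A$ lies in the von Neumann algebra generated by the observables spacelike to $O_{r+R}(y)$. We call $\lambda$ \emph{causal}, of range $R$, if
\begin{equation}
\langle B^\dagger\chi|\lambda(A)\psi\rangle=\langle\chi|\lambda(A)B\psi\rangle,\qquad\chi,\psi\in\D,\label{causal}
\end{equation}
whenever this is so with a centre in the plane $y^0=0$. For a channel it means $[T(A),B]=0$: an operation performed in a ball before the evolution cannot be detected afterwards at a distance greater than $R$ from that ball. For an evolution over the time $t$, Einstein causality gives $R=t$.

No covariance has been assumed. For strictly local unitary symmetries it is known to be automatic \cite{LW}, while for the vacuum preserving CP maps of conformal nets in \cite{BDG} it is part of the definition. Let us show that it always holds in our setting.

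\begin{theorem}
Let $\lambda$ be a causal form-generator with stationary vacuum. Then there are a separable Hilbert space $\kk$ and continuous maps $K:\D\to\hh$, $L:\D\to\hh\otimes\kk$ such that
\begin{equation}
\lambda(X)=L^\dagger(X\otimes I)L-K^\dagger X-XK,\qquad K\Omega=0,\quad L\Omega=0,\label{form}
\end{equation}
as forms on $\D$, and the vectors $(X\otimes I)L\psi$ are total in $\hh\otimes\kk$. Moreover $\lambda(X_x)=U(x)\lambda(X)U(x)^\dagger$, and there is a strongly continuous unitary representation $u$ of the translations on $\kk$ with
\begin{equation}
KU(x)=U(x)K,\qquad LU(x)=(U(x)\otimes u(x))L .\label{cov}
\end{equation}
\end{theorem}

\begin{proof}
The dilation is that of \cite{Bel,Hol}; we recall it in order to fix $K$. Put $c=\langle\Omega|\lambda(|\Omega\rangle\langle\Omega|)\Omega\rangle$, and define
\begin{equation}
\langle\chi|K\psi\rangle=\tfrac c2\langle\chi|\psi\rangle-\langle\Omega|\lambda(|\Omega\rangle\langle\chi|)\psi\rangle .\label{K}
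\end{equation}
By \eqref{bound}, $K:\D\to\hh$ is continuous. Given $X_k,\psi_k$ for $k\geq1$, put $\chi=\sum X_k\psi_k$ and adjoin $X_0=-|\chi\rangle\langle\Omega|$, $\psi_0=\Omega$. Then \eqref{ccp} applies to the enlarged family and gives
\[
\sum_{k,l\geq1}\langle\psi_k|\Phi(X_k^\dagger X_l)\psi_l\rangle\geq0,\qquad\Phi(X):=\lambda(X)+K^\dagger X+XK .
\]
On the Hilbert space obtained from $\B(\hh)\otimes\D$ with this positive form, left multiplication is a normal representation of $\B(\hh)$. It is therefore of the form $X\otimes I$ on $\hh\otimes\kk$. Let $L\psi$ be the class of $I\otimes\psi$. Then $\Phi(X)=L^\dagger(X\otimes I)L$ and $\|L\psi\|^2=2\,\mathrm{Re}\langle\psi|K\psi\rangle$. Stationarity gives $c=0$ and $K\Omega=0$, hence $L\Omega=0$.

Next we express the energy through modular operators. We use Borchers' theorem \cite{Bor}. Let $\Omega$ be cyclic and separating for a von Neumann algebra $\M$, with modular operator $\Delta$. If a unitary group $S(\tau)$ with positive generator fixes $\Omega$, and $S(\tau)\M S(-\tau)\subseteq\M$ for $\pm\tau\geq0$, then $\Delta^{it}S(\tau)\Delta^{-it}=S(e^{\mp2\pi t}\tau)$. (For a related use of it, in entropy bounds, see \cite{HL}.)

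For a spatial unit vector $e=(0,\mathbf{e})$ and $a,b>0$ put
\[
\W=\{x:\mathbf{x}\cdot\mathbf{e}>|x^0|\},\quad n_\pm=e_0\pm e,\quad v=an_+-bn_-,\quad n=an_++bn_- .
\]
Every future timelike vector $n$ arises in this way. For real $s$ let $\M_s$ be generated by the observables in $\W+sv+(R+2)e$, and let $\N_s$ be the commutant of the observables in $-\W+sv$. For $s\neq0$ write their modular operators as $e^{2\pi sp_s}$ and $e^{2\pi sq_s}$ respectively. If $\Delta$ is the modular operator of $\M_0$, Borchers' theorem for the directions $n_\pm$ gives
\begin{align*}
e^{i\tau p_s}&=U(sv)\Delta^{i\tau/2\pi s}U(-sv)\\
&=U\bigl(sa(1-e^{-\tau/s})n_++sb(e^{\tau/s}-1)n_-\bigr)\Delta^{i\tau/2\pi s}.
\end{align*}
This tends strongly to $U(\tau n)$ as $s\to\pm\infty$, and the same holds for $q_s$. Hence, for bounded continuous $f$,
\begin{equation}
f(p_s)\to f(n\cdot P),\qquad f(q_s)\to f(n\cdot P)\qquad\text{strongly as }s\to\pm\infty .\label{limit}
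\end{equation}
By Tomita's theory $\|A^\dagger\Omega\|=\|e^{\pi sp_s}A\Omega\|$ for $A\in\M_s$. Also, the Tomita operator of $\N_s$ is adjoint to that of $\N_s'$, and the local operators are strongly$^*$ dense in $\N_s'$. Therefore
\begin{equation}
|\langle B\Omega|\eta\rangle|\leq\gamma\|B^\dagger\Omega\|\ \text{ for all local $B$ in }-\W+sv\quad\Longrightarrow\quad\|e^{\pi sq_s}\eta\|\leq\gamma .\label{dual}
\end{equation}

Take first $a=b=\frac12$, so that $v=e$ and $n=e_0$. If $B$ is local in $-\W+sv$, then $B[h]$ is localized in $O_r(sv+(2-r)e)$ for large $r$. So every $A\in\M_s$ is far from $B[h]$, and \eqref{causal}, \eqref{form} give
\begin{equation}
\langle B[h]\Omega|\lambda(A)\psi\rangle=-\langle A^\dagger\Omega|KB^\dagger[h]\psi\rangle,\qquad\psi\in\D .\label{key}
\end{equation}
Put $\psi=\Omega$ and let $C=KU[h]$, which is bounded. Then \eqref{key} reads $\langle CB\Omega|A\Omega\rangle=\langle A^\dagger\Omega|CB^\dagger\Omega\rangle$. By \eqref{dual},
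\[
\|e^{\pi sq_s}C^\dagger\eta\|\leq\|C\|\,\|e^{\pi sp_s}\eta\|
\]
for $\eta\in\M_s\Omega$, and by closure for all $\eta$ in the domain of $e^{\pi sp_s}$.

Let $f,g$ be continuous and supported in two compact intervals at a distance $\delta>0$. Take $s>0$ if the interval of $f$ lies to the right of that of $g$, and $s<0$ otherwise. The last inequality gives
\[
\|f(q_s)C^\dagger g(p_s)\|\leq\|f\|_\infty\|g\|_\infty\|C\|e^{-\pi|s|\delta}.
\]
By \eqref{limit}, $f(n\cdot P)C^\dagger g(n\cdot P)=0$. So $C$ commutes with the spectral projections of $n\cdot P$. Letting $h$ tend to the $\delta$-function, we see that $K$ commutes with $U(x)$ for $x\in\mathbb{R}n$.

For such $x$, and local $A$, we apply \eqref{key} with $s$ so negative that $A,A_x\in\M_s$, and with $B$ in a wedge so remote that both $B$ and $B_x$ are admissible. The right side is unchanged when $A,B,\psi$ are all translated by $x$. Since the vectors $B[h]\Omega$ are total in $\D$, we get $\lambda(A_x)=U(x)\lambda(A)U(x)^\dagger$. By normality this extends to $\B(\hh)$.

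Thus $\lambda$ is covariant in time, and \eqref{causal} holds for all centres $y$. Now \eqref{key} and the argument following it are valid for all $a,b,e$. So $K$ is invariant, and $\lambda$ and $\Phi$ are covariant, under all translations. Consequently
\[
\widehat U(x)(X\otimes I)L\psi=(X_x\otimes I)LU(x)\psi
\]
defines a strongly continuous unitary representation. As $(U(x)^\dagger\otimes I)\widehat U(x)$ commutes with $\B(\hh)\otimes I$, we have $\widehat U=U\otimes u$.
\end{proof}

\section{A Positive Energy Theorem for the Dilation.}

Write $u(x)=e^{ix\cdot Q}$, so that $Q$ is the energy-momentum of the noise and $Q_0=e_0\cdot Q$ is its energy. The change of the mean energy of the field in a state $\psi\in\D$ is
\begin{equation}
\varepsilon(\psi):=\lim_{N\to\infty}\langle\psi|\lambda(\min(H,N))\psi\rangle=\|(H^{1/2}\otimes I)L\psi\|^2-2\,\mathrm{Re}\langle K\psi|H\psi\rangle .\label{eps}
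\end{equation}
It is a rate for a Lindblad equation, and an increment for $\lambda=T-\mathrm{id}$. In quantum mechanics $\varepsilon$ can vanish through a balance of gains and losses, which is the loophole of \cite{Sre,Liu}. The next theorem shows that in a causal relativistic evolution there are no gains.

\begin{theorem}
Under the hypotheses of Theorem 1 the spectrum of $Q$ lies in the closed forward cone, and
\begin{equation}
\varepsilon(\psi)=-\|(I\otimes Q_0^{1/2})L\psi\|^2\leq0,\qquad\psi\in\D .\label{balance}
\end{equation}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\varepsilon(\psi)=0$ on a subset of $\D$ which is total in $\hh$.
\item[(ii)] $u(x)=I$ for all $x$.
\item[(iii)] $\lambda(f(P))=0$ for every bounded Borel function $f$ of the energy-momentum.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $e,a,b$ as above and a real number $E$. Let $\chi$ have compact spectral support in $(-\infty,E)$ with respect to $n\cdot P$. As $n$ is timelike, $\chi\in\D$. We claim that
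\begin{equation}
\bigl(1_{(E,\infty)}(n\cdot P)\otimes I\bigr)L\chi=0 .\label{lower}
\end{equation}

Choose $g\in C_c(-\infty,E)$, real, with $g(n\cdot P)\chi=\chi$. Choose $f$ whose transform $\hat f(p)=\int f(\tau)e^{i\tau p}\dd\tau$ lies in $C_c^\infty(E,\infty)$, and let $E'>E$ be the least point of its support. Let $X,Y,D\in\A_\infty$. Since $v\in\W$, the wedges $\W+sv$ exhaust space-time as $s\to-\infty$. So for all sufficiently negative $s$ we have $X,Y,D\in\M_s$ and
\[
X^f_s:=\int f(\tau)e^{i\tau p_s}Xe^{-i\tau p_s}\dd\tau\in\M_s .
\]
These operators are uniformly bounded. By \eqref{limit} they tend strongly to $X^f=\int f(\tau)X_{\tau n}\dd\tau$. Put $A_s=X_s^fY$. From $X_s^f\Omega=\hat f(p_s)X\Omega$ and $s<0$ we get
\[
\|A_s^\dagger\Omega\|\leq\|Y\|\,\|e^{\pi sp_s}\hat f(p_s)X\Omega\|\leq\mathrm{const}\,e^{-\pi|s|E'} .
\]

Define $\eta_s\in\hh$ by $\langle\zeta|\eta_s\rangle=\langle U[h]\zeta|\lambda(A_s)D\Omega\rangle$ for $\zeta\in\hh$. If $B$ is local in $-\W+sv$, then $B^\dagger[h]$ commutes with $D$, and \eqref{key} gives
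\[
\langle B\Omega|\eta_s\rangle=-\langle A_s^\dagger\Omega|KDU[h]B^\dagger\Omega\rangle .
\]
The operator $KDU[h]$ is bounded. Hence \eqref{dual} yields $\|e^{\pi sq_s}\eta_s\|\leq\mathrm{const}\,e^{-\pi|s|E'}$, and so
\[
\|g(q_s)\eta_s\|\leq\mathrm{const}\,e^{-\pi|s|(E'-E)}\to0 .
\]
The vectors $\eta_s$ converge weakly by normality, and $g(q_s)\chi\to\chi$ by \eqref{limit}. Therefore $\langle U[h]\chi|\lambda(X^fY)D\Omega\rangle=0$. Removing $h$, we obtain
\[
\langle\chi|\lambda(X^fY)D\Omega\rangle=0 .
\]

Insert \eqref{form} here. The operator $X^f$ raises $n\cdot P\geq0$ by at least $E'$, so its range is orthogonal to $\chi$. By \eqref{cov} it is also orthogonal to $K\chi$. Only the term $\langle(X^{f\dagger}\otimes I)L\chi|(Y\otimes I)LD\Omega\rangle$ remains. The vectors $(Y\otimes I)LD\Omega$ are total, so $(X^{f\dagger}\otimes I)L\chi=0$. Thus $L\chi$ is orthogonal to $X^f\Omega\otimes\kk$. The vectors $X^f\Omega=\hat f(n\cdot P)X\Omega$ are total in the range of $1_{(E,\infty)}(n\cdot P)$, which proves \eqref{lower}.

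Now let $\chi$ have spectral support in $[E-\delta,E-\delta/2]$. By \eqref{cov}, $L\chi$ has its support in the same interval for $n\cdot P\otimes I+I\otimes n\cdot Q$. By \eqref{lower} the first summand is at most $E$ on this vector, so
\[
\bigl(I\otimes1_{(-\infty,-\delta)}(n\cdot Q)\bigr)L\chi=0 .
\]
Such $\chi$, with $E$ arbitrary, are total in $\D$. The minimality of $\kk$ then gives $n\cdot Q\geq-\delta$. As $\delta>0$ and the future timelike vector $n$ are arbitrary, $Q$ has its spectrum in the forward cone.

By \eqref{cov} and $\lambda(I)=0$,
\begin{align*}
\langle L\psi|(H\otimes I+I\otimes Q_0)L\psi\rangle&=\langle L\psi|LH\psi\rangle\\
&=\langle K\psi|H\psi\rangle+\langle\psi|KH\psi\rangle=2\,\mathrm{Re}\langle K\psi|H\psi\rangle .
\end{align*}
Together with \eqref{eps} this gives \eqref{balance}.

Assume (i), and let $\Pi$ project onto $(\ker Q_0)^\perp$. By \eqref{balance}, $(I\otimes\Pi)L$ annihilates a total set of vectors. By \eqref{cov} so does the bounded operator $(I\otimes\Pi)LU[h]$, which is therefore zero. Hence $(I\otimes\Pi)L=0$, and $\Pi=0$ by minimality. Thus $Q_0=0$, and the spectrum condition gives (ii). If (ii) holds, then $\lambda(U(x))=\lambda(I)U(x)=0$ by \eqref{form} and \eqref{cov}, and (iii) follows by normality. Finally, (iii) gives $\varepsilon=0$ on $\D$.
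\end{proof}

We call a causal form-generator \emph{energy conserving} if $\varepsilon=0$ on $\D$. In that case the stationarity of the vacuum need not be assumed. Indeed, the construction of $K$ and $L$ and the formula \eqref{eps} did not use it, and \eqref{K} gives $\langle\Omega|K\Omega\rangle=-c/2$ and $\|(\langle\Omega|\otimes I)L\Omega\|^2=c+2\,\mathrm{Re}\langle\Omega|K\Omega\rangle=0$. So $\varepsilon(\Omega)=0$ implies $L\Omega=0$, whence $c=0$. Then $\varepsilon(\Omega+\psi)=\varepsilon(\psi)=0$ gives $K\Omega\perp H\D$, and thus $K\Omega=0$.

Note also that if $\Omega$ is cyclic for some $\A(O)$, it suffices in (i) to test the states prepared from the vacuum by smooth unitaries in a slightly larger region. Exact conservation in one laboratory therefore implies conservation in all states.

\section{The Structure of the Energy Conserving Generators and Channels.}

By a \emph{causal isometry} we mean an isometry $F$ of $\hh$ which fixes $\Omega$, commutes with the translations, and defines a causal channel $X\mapsto F^\dagger XF$. Translations and unbroken internal symmetries are examples. The dissipator of a form-generator is the form
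\[
\Gamma(A,B)=\lambda(A^\dagger B)-\lambda(A^\dagger)B-A^\dagger\lambda(B),\qquad A,B\in\A_\infty .
\]
By \eqref{form} it is dilated, as in \cite{Bel}, by a spatial derivation:
\[
\Gamma(A,B)=k(A)^\dagger k(B),\qquad k(A)=(A\otimes I)L-LA .
\]

Besides causality, locality in the sense of \cite{BSP} requires that distant experiments do not become correlated; this distinction is stressed in \cite{OR}. We need only the following weak form of it. A channel, or respectively a generator, has the \emph{cluster property} if, for all $A,B,A',B'\in\A_\infty$ and $x\to\infty$,
\begin{align}
\langle\Omega|\bigl(T(AA'_x)-T(A)T(A'_x)\bigr)BB'_x\Omega\rangle&\to0,\label{clT}\\
\langle\Omega|\Gamma(A,A'_x)BB'_x\Omega\rangle&\to0 .\label{clG}
\end{align}
Here \eqref{clG} is the infinitesimal form of \eqref{clT}.

The following lemma applies Arveson's commutant lifting \cite{Arv}, which was used for semicausal operations in \cite{ESW}, together with the classical argument for asymptotically abelian systems \cite[Section 4.3]{BR}. Throughout this section $\widehat U=U\otimes I$, and $Y_x=\widehat U(x)Y\widehat U(x)^\dagger$ for operators on $\hh\otimes\kk$.

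\begin{lemma}
For $A\in\A_\infty$ let either
\begin{enumerate}
\item[(a)] $\kappa(A)=k(A)$, for an energy conserving causal form-generator, or
\item[(b)] $\kappa(A)=(A\otimes I)V$, where $V:\hh\to\hh\otimes\kk$ is the minimal Stinespring isometry of a causal channel and $VU(x)=\widehat U(x)V$.
\end{enumerate}
Then there is a unital $*$-representation $\rho$ of $\A_\infty$ on $\hh\otimes\kk$, with $\rho(B_x)=\rho(B)_x$, such that
\begin{equation}
\rho(B)\kappa(A)=\kappa(A)B,\qquad[\rho(B),A\otimes I]=0\qquad\text{for $A$ far from $B$.}\label{lift}
\end{equation}
For $Y$ in the $*$-algebra $\mathfrak{B}$ generated by $\A_\infty\otimes I$ and $\rho(\A_\infty)$,
\begin{equation}
Y_x\to I\otimes z(Y)\ \text{ weakly},\qquad z(Y):=(\langle\Omega|\otimes I)Y(|\Omega\rangle\otimes I).\label{z}
\end{equation}
The $z(Y)$ generate an abelian von Neumann algebra $\Z\simeq L^\infty(\Theta,\mu)$, and $I\otimes\Z$ commutes with $\mathfrak B$. If $z(\rho(B))=\omega(B)I$ for all $B$, then
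\[
F(B\Omega\otimes\zeta)=\rho(B)(\Omega\otimes\zeta)
\]
defines an isometry $F\in\B(\hh)\bar\otimes\Z$, whose values $F_\theta$ are almost all causal isometries of range $R+1$.
\end{lemma}

\begin{proof}
In both cases $\widehat U(x)\kappa(A)=\kappa(A_x)U(x)$, and causality holds for all centres. The vectors $\kappa(A)\psi$ are total. In case (b) this is minimality, and in case (a) it follows from $(A\otimes I)LB\Omega=k(A)B\Omega-k(AB)\Omega$. They remain total when $A$ is restricted to a wedge, by the Reeh--Schlieder principle applied to $x\mapsto\langle\eta|\widehat U(x)\kappa(A)\psi\rangle$.

Fix $O=O_r(y)$. Let $B\in\A_\infty(O)$, and let $A,A',A_i\in\A_\infty$ lie in the algebra generated by the observables spacelike to $O_{r+R}(y)$. The form $\kappa(A)^\dagger\kappa(A')$ is $\Gamma(A,A')$ or $T(A^\dagger A')$, and it commutes with $B$ by \eqref{causal}. For $\gamma>\|B\|$ the operator $D=(\gamma^2-B^\dagger B)^{1/2}$ lies in $\A_\infty(O)$ by the holomorphic calculus. Hence
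\[
\gamma^2\Bigl\|\sum\kappa(A_i)\psi_i\Bigr\|^2-\Bigl\|\sum\kappa(A_i)B\psi_i\Bigr\|^2=\Bigl\|\sum\kappa(A_i)D\psi_i\Bigr\|^2\geq0 .
\]
So the first equation in \eqref{lift} defines a bounded $*$-representation of $\A_\infty(O)$ on all of $\hh\otimes\kk$. These representations agree on a total set when $O$ is enlarged, and they are covariant. The second equation in \eqref{lift} follows from the first, because $(A\otimes I)\kappa(A')$ equals $\kappa(AA')-\kappa(A)A'$ in case (a) and $\kappa(AA')$ in case (b).

Thus any $Y,Y'\in\mathfrak B$ satisfy $[Y_x,Y']=0$ for large $x$. For $A,A'\in\A_\infty$ and $\zeta,\zeta'\in\kk$ we get from \eqref{mix}
\begin{align*}
\langle A\Omega\otimes\zeta|Y_x(A'\Omega\otimes\zeta')\rangle&=\langle A'^\dagger A\Omega\otimes\zeta|\widehat U(x)Y(\Omega\otimes\zeta')\rangle\\
&\to\langle A\Omega|A'\Omega\rangle\langle\zeta|z(Y)\zeta'\rangle ,
\end{align*}
which is \eqref{z}. Hence $I\otimes z(Y)$ commutes with every $Y'$, and so $z(Y)$ commutes with $z(Y')$. Since $z(Y)^\dagger=z(Y^\dagger)$, the algebra $\Z$ is abelian.

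If $z\circ\rho=\omega$, then $F$ is an isometry which commutes with $\widehat U$ and fixes $\Omega\otimes\kk$. It satisfies $F(B\otimes I)=\rho(B)F$. Its matrix elements
\begin{equation}
(\langle A^\dagger\Omega|\otimes I)F(|B\Omega\rangle\otimes I)=z\bigl((A\otimes I)\rho(B)\bigr)=:z(A,B)\label{zAB}
\end{equation}
lie in $\Z$, so $F\in\B(\hh)\bar\otimes\Z$. By \eqref{lift}, $F^\dagger(A\otimes I)F$ commutes with $B\otimes I$ for $A$ far from $B$. These relations pass to $F_\theta$, outside one null set, for all rational translations, for all double cones with rational centre and radius, and for countable strongly dense sets of $A$ and $B$. Approximating general double cones by rational ones gives the range $R+1$.
\end{proof}

We can now describe the noise of an energy conserving Lindblad equation. It consists of conserved charges which act locally and of jumps by causal isometries. Both act on the whole of space at once.

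\begin{theorem}
Let $\lambda$ be an energy conserving causal form-generator. Then it has the form \eqref{form} with
\begin{equation}
L^\dagger(X\otimes I)L=\sum_jL_j^\dagger XL_j+\int(F_\theta-I)^\dagger X(F_\theta-I)\,\nu(\dd\theta).\label{LK}
\end{equation}
Here $\nu$ is a $\sigma$-finite measure and the $F_\theta$ are causal isometries. The operators $L_j:\D\to\hh$ commute with the translations, annihilate $\Omega$, and satisfy $[[L_j,A],B]=0$ for $A\in\A_\infty$ far from $B$.

The cluster property holds if and only if $L=0$, that is, if and only if $\lambda(X)=i[S,X]$ with $S$ essentially self-adjoint on $\D$.
\end{theorem}

\begin{proof}
We use case (a) of the Lemma, and the notation $z(A,B)=z((A\otimes I)\rho(B))$. The vectors $\ell(A,B)=(\langle A^\dagger\Omega|\otimes I)LB\Omega$ are total in $\kk$. Also $\ell(I,B)=0$. Indeed, by Theorem 2 we have $\ell(I,B)=(\langle\Omega|\otimes I)LU(x)B\Omega$ for all $x$, and $LU(x)B\Omega\to\omega(B)L\Omega=0$ weakly.

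For large $x$ the operators $B$ and $B'_x$ are far from each other. Applying \eqref{lift} to $\Omega$ in both orders gives
\begin{align*}
LBB'_x\Omega&=(B'_x\otimes I)LB\Omega+\rho(B)LB'_x\Omega\\
&=(B\otimes I)LB'_x\Omega+\rho(B'_x)LB\Omega .
\end{align*}
Apply $(\langle\Omega|\otimes I)(AA'_x\otimes I)$ to both expressions and let $x\to\infty$. By \eqref{mix}, \eqref{lift} and \eqref{z} the four terms converge weakly, and
\begin{multline*}
\omega(A'B')\ell(A,B)+z(A,B)\ell(A',B')\\
=\omega(AB)\ell(A',B')+z(A',B')\ell(A,B).
\end{multline*}
With $w(A,B)=z(A,B)-\omega(AB)I$ this becomes
\begin{equation}
w(A,B)\ell(A',B')=w(A',B')\ell(A,B).\label{cocycle}
\end{equation}
Taking $A=I$ gives $w(I,B)=0$. So the isometry $F$ of the Lemma exists.

Decompose $\kk=\int^\oplus\kk_\theta\,\mu(\dd\theta)$ over $\Z$. By \eqref{zAB}, $w(A,B)$ is the scalar function $w_\theta(A,B)=\langle A^\dagger\Omega|(F_\theta-I)B\Omega\rangle$. Let $\Theta_0=\{\theta:F_\theta=I\}$, and let $\kk_0$ be the corresponding subspace. Let $L_j$ be the components of $L$ along an orthonormal basis of $\kk_0$. On $\hh\otimes\kk_0$ we have $\rho(B)=B\otimes I$, so \eqref{lift} gives $[[L_j,A],B]=0$.

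Choose a sequence $(A_i,B_i)$ with $(A_i^\dagger\Omega,B_i\Omega)$ dense in $\hh\times\hh$. For $\theta\notin\Theta_0$ take the first $i$ with $w_\theta(A_i,B_i)\neq0$, and put $\xi_\theta=\ell_\theta(A_i,B_i)/w_\theta(A_i,B_i)$. By \eqref{cocycle}, $\ell_\theta(A,B)=w_\theta(A,B)\xi_\theta$ almost everywhere off $\Theta_0$, for each $A$ and $B$. Hence
\[
(L\psi)(\theta)=(F_\theta-I)\psi\otimes\xi_\theta\qquad\text{for almost all }\theta\notin\Theta_0 ,
\]
first for $\psi\in\A_\infty\Omega$ and then, by continuity, for $\psi\in\D$. This proves \eqref{LK} with $\nu(\dd\theta)=\|\xi_\theta\|^2\mu(\dd\theta)$ on $\Theta\setminus\Theta_0$.

By \eqref{lift} and \eqref{mix} the expression in \eqref{clG} is, for large $x$,
\[
\langle k(A)\Omega|\rho(B)\widehat U(x)k(A')B'\Omega\rangle\to-\langle LA\Omega|F(B\Omega\otimes\ell(A',B'))\rangle .
\]
So the cluster property is equivalent to $F^\dagger L=0$. On $\Theta_0$ this says that all $L_j=0$. Off $\Theta_0$ it says $(I-F_\theta^\dagger)\psi\otimes\xi_\theta=0$ for a countable dense set of $\psi$, so that $\xi_\theta=0$. Thus it is equivalent to $L=0$.

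If $L=0$, then $K=iS$ with $S$ symmetric. By \eqref{cov}, $S$ preserves each subspace of bounded energy and is bounded there, so it is essentially self-adjoint. Conversely, $\lambda=i[S,\cdot\,]$ has $\Gamma=0$.
\end{proof}

For evolutions over a finite time the classification is complete, and no regularity beyond normality is needed.

\begin{theorem}
For a channel $T$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $T$ is causal and conserves the mean energy in the vacuum and in a set of states $\psi\in\D$ which is total in $\hh$.
\item[(ii)] There are a probability measure $\mu$ and a measurable family of causal isometries $F_\theta$ of a common range such that
\begin{equation}
T(X)=\int F_\theta^\dagger XF_\theta\,\mu(\dd\theta),\qquad X\in\B(\hh).\label{mixture}
\end{equation}
\end{enumerate}
Such a channel has the cluster property if and only if $T(X)=F^\dagger XF$ for a single causal isometry $F$. In that case it takes every pure state to a pure state.
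\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume (i). The image of the vacuum has zero energy, so the vacuum is stationary. Theorem 2, applied to $T-\mathrm{id}$, gives $T(U(x))=U(x)$. For the minimal Stinespring isometry $V$ it follows that
\[
\|\widehat U(x)V\psi-VU(x)\psi\|^2=2\|\psi\|^2-2\,\mathrm{Re}\langle U(x)\psi|T(U(x))\psi\rangle=0 .
\]
So case (b) of the Lemma applies. By \eqref{mix}, $V\Omega=\Omega\otimes\xi$ for a unit vector $\xi$, and $(\langle\Omega|\otimes I)V\psi=\langle\Omega|\psi\rangle\xi$. By \eqref{lift}, $\rho(B)V=VB$. Therefore
\[
z(A,B)\xi=(\langle A^\dagger\Omega|\otimes I)VB\Omega .
\]
These vectors are total by minimality, so $\xi$ is cyclic for the abelian algebra $\Z$. We may thus take $\kk=L^2(\Theta,\mu)$ with $\xi=1$ and $\mu$ a probability measure. Taking $A=I$ gives $z(\rho(B))=\omega(B)I$. Hence $F$ exists, and $V\psi=F(\psi\otimes\xi)$ is the function $\theta\mapsto F_\theta\psi$. This is \eqref{mixture}.

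By \eqref{lift} and \eqref{z},
\[
\langle\Omega|T(AA'_x)BB'_x\Omega\rangle\to\langle\xi|z(A,B)z(A',B')\xi\rangle .
\]
By causality, covariance and \eqref{mix},
\begin{align*}
\langle\Omega|T(A)T(A'_x)BB'_x\Omega\rangle&\to\omega(T(A)B)\,\omega(T(A')B')\\
&=\langle\xi|z(A,B)\xi\rangle\langle\xi|z(A',B')\xi\rangle .
\end{align*}
If $T$ is given by a single isometry, then $\kk=\mathbb{C}$ and the two limits agree.

Conversely, assume \eqref{clT}. Let $B$ be localized in $-\W$ and $A$ in $\W+(R+2)e$. Then $A$ is far from $B$, so $z(A^\dagger,B^\dagger)=z(A,B)^\dagger$. With $A'=A^\dagger$ and $B'=B^\dagger$, the equality of the two limits says that the function $\theta\mapsto\langle A^\dagger\Omega|F_\theta B\Omega\rangle$ has zero variance. The vectors $A^\dagger\Omega$ and $B\Omega$ run through dense sets, so $F_\theta$ is almost everywhere constant.
\end{proof}

Each of the alternatives left by these theorems occurs. For a free scalar field $\varphi$ and $0<c<1$, the attenuation
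\[
T\bigl(e^{i\varphi(f)}\bigr)=e^{-(1-c^2)\omega(\varphi(f)^2)/2}\,e^{ic\varphi(f)}
\]
is causal, has the cluster property, fixes the vacuum and destroys purity; it multiplies the mean energy by $c^2$. The reflection $\varphi\mapsto-\varphi$, applied with probability $\frac12$, is causal, conserves the energy and destroys purity; it correlates arbitrarily distant experiments. The random coupling model of \cite{UW} uses the same device, and Theorem 4 shows that at finite range there is no other. The isometries need not be unitary, since one may shift an infinite sequence of identical free fields and leave the first in its vacuum. The relativistic hypotheses are essential, because on a lattice of free spins the dephasing of each spin in its energy basis is local and conserves the energy.

The theorems concern exact conservation and evolutions of finite range on Minkowski space. They do not exclude small violations of conservation, such as those constructed in \cite{UW}, and they do not apply to scattering over an infinite time.

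\end{document}
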